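# A short proof of Yamazaki's $(u_3,\omega_3)$ regularity criterion for the 3D MHD system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamazaki proved that a weak solution of the three-dimensional MHD system is smooth if one velocity component $u_3$ is sufficiently integrable and one vorticity component $\omega_3$ lies in a scaling-invariant class. We give a short proof, which also covers a larger range of exponents for $u_3$ than his theorem. The main point is that $\|b\|_{L^4}^4+\|b_3\|_{L^{12}}^4$ can be bounded by a linear Gronwall argument for the induction equation. The ordinary $H^1$ estimate then closes term by term.

## 1. Introduction

We consider the MHD system on $\mathbb R^3$, with $\nu,\eta>0$:

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\pi&=b\cdot\nabla b,\\
\partial_tb+u\cdot\nabla b-\eta\Delta b&=b\cdot\nabla u,\\
\nabla\cdot u=\nabla\cdot b&=0.
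\end{aligned}\tag{1}
$$

The second equation is the induction equation. We write $\omega_3=\partial_1u_2-\partial_2u_1$. The norm of $L^p(\mathbb R^3)$ is $\|\cdot\|_p$, and $L^rL^p$ means $L^r$ in time with values in $L^p(\mathbb R^3)$.

Weak solutions are meant in the usual Leray–Hopf sense. They are weakly continuous distributional solutions in $L^\infty L^2\cap L^2H^1$ that satisfy the energy inequality starting from time $0$ and from almost every later time. This notion is also the one needed in [Y1], whose proof uses weak–strong uniqueness from a positive time.

**Theorem.** *There is $\delta=\delta(\nu,\eta)>0$ with the following property. Let $(u,b)$ be a weak solution of (1) on $[0,T)$ with divergence-free data in $L^2$. Suppose that, on $(0,T)$,*

$$
u_3\in L^rL^p,\qquad \frac3p+\frac2r\le\frac12,\qquad 6<p\le\infty,\tag{2}
$$

*and that either*

$$
\omega_3\in L^sL^q,\qquad \frac3q+\frac2s\le2,\qquad \frac32<q<\infty,\tag{3a}
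$$

*or*

$$
\|\omega_3\|_{L^\infty L^{3/2}}\le\delta.\tag{3b}
$$

*Then $(u,b)$ is smooth on $\mathbb R^3\times(0,T)$.*

Yamazaki's theorem [Y1, Theorem 1.1] is the same statement with (2) replaced by the stronger assumption

$$
u_3\in L^rL^p,\qquad \frac3p+\frac2r\le\frac49-\frac1{3p},\qquad \frac{15}2\le p<\infty .
$$

So his theorem is contained in ours, including the endpoint $(p,r)=(15/2,\infty)$ and the smallness case (3b).

### Previous results

The proof in [Y1] builds on Yamazaki's criterion [Y2] in terms of $u_3$ and the current component $j_3$. It first estimates the horizontal derivatives of $(u,b)$. This requires expanding the magnetic terms into 24 monomials and finding cancellations among them. The result is then coupled to a bound for $b_3$ and to the full $H^1$ estimate through an anisotropic Sobolev inequality. The resulting nonlinear inequalities are closed on a short time interval.

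These two-component criteria were refined by Z. Zhang [Z1, Z2] and by Z. Zhang and Y. Zhang [ZZ]. The latter improve the earlier results by extending Yamazaki's $L^\lambda$ bound for $b_3$ to $\lambda>6$. For the pair $(u_3,j_3)$, Agarwal, Gala and Ragusa [AGR] give a Lorentz-space criterion with $3/p+2/r=7/15$. For the Navier–Stokes equations, Z. Zhang [Z3] proved the $(u_3,\omega_3)$ criterion with both norms scaling invariant.

There are also criteria with hypotheses on $b_3$. For $\nu=\eta$, Chen, Qian and T. Zhang [CQZ] prove regularity when $u_3$ and $b_3$ satisfy Serrin conditions that are subcritical, or critical with a Lorentz norm in time. Their proof uses dyadic local energy estimates, pressure decompositions and partial regularity theory. Guo [G] gives a critical criterion in terms of $u_3$, $b_3$ and $j_3$, using anisotropic Littlewood–Paley theory. None of these criteria is used below.

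### What is new

The contribution is the proof. Its new step is a closed estimate for the pair $\|b\|_4$, $\|b_3\|_{12}$, obtained before either equation is differentiated.

The hypotheses control every entry of $\nabla u$ except $\partial_3u_1$ and $\partial_3u_2$. In the induction equation these two entries are multiplied by $b_3$, and the source term for $b_3$ is $b\cdot\nabla u_3$. With the exponents $4$ and $12$, the energy bound $\nabla u\in L^2L^2$ is exactly enough for the two uncontrolled entries.

This removes the estimate for horizontal derivatives, the cancellations, the anisotropic Sobolev inequality and the nonlinear closing argument. What remains is three energy identities and two applications of the linear Gronwall lemma. The wider range (2) is a by-product. I have not compared it with the exact ranges in [Z2, ZZ], and I make no priority claim for it.

Several ingredients are known, and are derived again here. Estimating $b_3$ through $u_3$ is Yamazaki's idea [Y3], and exponents above $6$ appear in [ZZ]. The horizontal div–curl identity (5) is used in [CZ, Y1]. Lebesgue-norm estimates for the induction equation are classical; see for example [HX]. The remark on indices in Section 4 is standard in work on one-component criteria.

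### Standard facts used

Besides the Hölder, Young, Sobolev and Gronwall inequalities, we use two facts.

**(A) Local theory** (see [ST]). Divergence-free $H^1$ data at time $t_0$ generate a strong solution on a maximal interval $[t_0,T^*)$. It belongs to $C^\infty((t_0,T^*);H^m)$ for every $m$. If $T^*<\infty$, its $H^1$ norm is unbounded as $t\uparrow T^*$. A weak solution with the same value at $t_0$ that satisfies the energy inequality from $t_0$ coincides with it as long as both exist.

**(B) Riesz transforms** (see [S]). The Riesz transforms are bounded on $L^m(\mathbb R^2)$ for $1<m<\infty$. By Fubini's theorem, the Fourier multipliers $R_{ij}$ with symbols $\xi_i\xi_j/(\xi_1^2+\xi_2^2)$, $i,j\in\{1,2\}$, are therefore bounded on $L^m(\mathbb R^3)$.

## 2. Setup: seven entries of $\nabla u$ are harmless

For almost every $t_0\in(0,T)$, we have $(u,b)(t_0)\in H^1$ and the energy inequality holds from $t_0$. By (A), it suffices to show that $T^*\ge T$ for every such $t_0$. Suppose instead that $T^*<T$. Fix $t_1\in(t_0,T^*)$ and put $I=[t_1,T^*)$. We shall contradict (A) by proving

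$$
\sup_{t\in I}\big(\|\nabla u\|_2^2+\|\nabla b\|_2^2\big)<\infty.\tag{4}
$$

From now on all time norms are over the bounded interval $I$. On $I$ the solution is smooth with values in every $H^m$, which justifies all the integrations by parts below.

The letter $C$ denotes constants depending at most on $\nu$ and $\eta$; other dependence is shown by subscripts. The letter $K$ denotes nonnegative functions in $L^1(I)$, which may depend on the solution and on all parameters. Both may change from line to line.

Call a function $V(x,t)$ **$\varepsilon$-tame** if there is $K\in L^1(I)$ such that, for almost every $t\in I$ and all $f,g\in H^1(\mathbb R^3)$,

$$
\Big|\int Vfg\Big|\le\varepsilon\big(\|\nabla f\|_2^2+\|\nabla g\|_2^2\big)+K(t)\big(\|f\|_2^2+\|g\|_2^2\big).
$$

**Lemma 1.** *Let $\varepsilon>0$. Then $V$ is $\varepsilon$-tame in each of the following cases.*

* *(a) $V\in L^\sigma L^\rho$, where $3/\rho+2/\sigma\le2$ and $3/2<\rho<\infty$.*
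* *(b) $\|V\|_{L^\infty L^{3/2}}\le c_0\varepsilon$, where $c_0>0$ is an absolute constant.*
* *(c) $V=\partial_kW$, where $W\in L^8L^4$ and $W(t)\in H^1$ for each $t$.*

*Proof.* Put $h=(f,g)$. For $3/2\le\rho<\infty$, the Hölder and Sobolev inequalities give, with an absolute constant,

$$
\int|V||h|^2\le\|V\|_\rho\|h\|_{2\rho/(\rho-1)}^2\le C\|V\|_\rho\|h\|_2^{2-3/\rho}\|\nabla h\|_2^{3/\rho}.
$$

Taking $\rho=3/2$ proves (b). For $\rho>3/2$, Young's inequality proves (a) with $K=C_{\varepsilon,\rho}\|V\|_\rho^{2\rho/(2\rho-3)}$. This is integrable because $2\rho/(2\rho-3)\le\sigma$.

For (c), integrate by parts:

$$
\begin{aligned}
\Big|\int\partial_kW\,fg\Big|&\le\|W\|_4\|h\|_4\|\nabla h\|_2\le C\|W\|_4\|h\|_2^{1/4}\|\nabla h\|_2^{7/4}\\
&\le\varepsilon\|\nabla h\|_2^2+C_\varepsilon\|W\|_4^8\|h\|_2^2.\qquad\square
\end{aligned}
$$

We now fix $\varepsilon=\varepsilon(\nu,\eta)>0$ so small that the terms with coefficient $C\varepsilon$ in (6), (7) and (8) below can be absorbed by the dissipation. This is possible because those constants $C$ depend only on $\nu$ and $\eta$. From now on, *tame* means $\varepsilon$-tame.

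**Lemma 2.** *If $\delta=\delta(\nu,\eta)$ is small enough, then $\partial_iu_j$ is tame whenever $i\ne3$ or $j=3$.*

*Proof.* We first check that $u_3\in L^8L^4$. By interpolation,

$$
\|u_3\|_4\le\|u_3\|_2^{1-\theta}\|u_3\|_p^{\theta},\qquad 8\theta=\frac{2}{1/2-1/p}.
$$

Here $8\theta\le r$ by (2), and $\|u_3\|_2$ is bounded. So $u_3\in L^8L^4$, and each $\partial_iu_3$ is tame by Lemma 1(c).

Since $\partial_1u_1+\partial_2u_2=-\partial_3u_3$, we have

$$
(\partial_1^2+\partial_2^2)u_1=-\partial_2\omega_3-\partial_1\partial_3u_3,\qquad
(\partial_1^2+\partial_2^2)u_2=\partial_1\omega_3-\partial_2\partial_3u_3.
$$

Taking Fourier transforms gives, for $i=1,2$,

$$
\partial_iu_1=-R_{i2}\omega_3-\partial_3R_{i1}u_3,\qquad
\partial_iu_2=R_{i1}\omega_3-\partial_3R_{i2}u_3.\tag{5}
$$

Now use (B). In each formula the second term is $\varepsilon/2$-tame by Lemma 1(c). Under (3a), the first term is $\varepsilon/2$-tame by Lemma 1(a). Under (3b), it is $\varepsilon/2$-tame by Lemma 1(b), provided $\delta$ is a small absolute multiple of $\varepsilon$. $\square$

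## 3. The magnetic field is bounded in $L^4$

**Proposition 3.** *We have $b\in L^\infty(I;L^4)$.*

*Proof.* Define

$$
M(t)=\int|b|^4,\qquad N(t)=\Big(1+\int b_3^{12}\Big)^{1/3},\qquad F_{ij}=b_ib_j,\qquad G=\frac{b_3^6}{N}.
$$

Then $|F|=|b|^2=\sum_kF_{kk}$, where $|F|$ is the Euclidean norm of the matrix $F$. Also

$$
\|F\|_2^2=M,\qquad \|G\|_2^2\le N,\qquad \|b_3\|_{12}^4\le N.
$$

*Estimate for $M$.* Multiply the induction equation by $4|b|^2b$ and integrate. The transport term vanishes, so

$$
M'+4\eta\int\Big(|b|^2|\nabla b|^2+2\sum_k(b\cdot\partial_kb)^2\Big)=4\sum_{i,j,k}\int\partial_iu_j\,F_{ij}F_{kk}.
$$

Since $|\nabla F|^2=2|b|^2|\nabla b|^2+2\sum_k(b\cdot\partial_kb)^2$, the dissipation term is at least $2\eta\|\nabla F\|_2^2$.

By Lemma 2, the terms on the right with $i\ne3$ or $j=3$ contribute at most $C\varepsilon\|\nabla F\|_2^2+KM$. The remaining terms have $i=3$, so they contain the factor $b_3$. Since $\frac12+\frac1{12}+\frac14+\frac16=1$, their sum is at most

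$$
C\|\nabla u\|_2\|b_3\|_{12}\|b\|_4\|F\|_6\le\eta\|\nabla F\|_2^2+C\|\nabla u\|_2^2\,N^{1/2}M^{1/2}.
$$

The function $\|\nabla u\|_2^2$ is integrable by the energy inequality. Hence

$$
M'+\eta\|\nabla F\|_2^2\le C\varepsilon\|\nabla F\|_2^2+K(M+N).\tag{6}
$$

*Estimate for $N$.* The third component of the induction equation is

$$
\partial_tb_3+u\cdot\nabla b_3-\eta\Delta b_3=\nabla\cdot(u_3b).
$$

Multiply by $4b_3^{11}/N^2$ and integrate by parts. Since $N'=4N^{-2}\int b_3^{11}\partial_tb_3$ and $\nabla G=6b_3^5\nabla b_3/N$, we obtain

$$
\begin{aligned}
N'+\frac{11}9\eta\|\nabla G\|_2^2&=-\frac{22}{3N}\int u_3b_3^5\,b\cdot\nabla G\\
&\le\frac29\eta\|\nabla G\|_2^2+\frac C{N^2}\int u_3^2b_3^{10}|b|^2.
\end{aligned}
$$

The last term equals $C\sum_k\int VGF_{kk}$, where

$$
V=u_3^2\,\frac{b_3^4}{N}.
$$

Because $\|b_3^4/N\|_3\le1$, Hölder's inequality gives

$$
\|V\|_\rho\le\|u_3\|_p^2,\qquad \frac1\rho=\frac2p+\frac13.
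$$

Thus $V\in L^{r/2}L^\rho$. By (2), we have $3/2<\rho\le3$ and

$$
\frac3\rho+\frac2{r/2}=1+2\Big(\frac3p+\frac2r\Big)\le2.
$$

So $V$ is tame by Lemma 1(a), and

$$
N'+\eta\|\nabla G\|_2^2\le C\varepsilon\big(\|\nabla F\|_2^2+\|\nabla G\|_2^2\big)+K(M+N).\tag{7}
$$

*Conclusion.* Adding (6) and (7) and absorbing the $\varepsilon$-terms gives

$$
(M+N)'\le K(M+N).
$$

By Gronwall's lemma, $M+N$ is bounded on $I$. $\square$

## 4. The $H^1$ bound

Put

$$
X=\|\nabla u\|_2^2+\|\nabla b\|_2^2,\qquad Z=\|\nabla^2u\|_2^2+\|\nabla^2b\|_2^2.
$$

Test (1) with $(-\Delta u,-\Delta b)$ and integrate by parts. With summation over $i,j,k\in\{1,2,3\}$, this gives the usual identity

$$
\begin{aligned}
\tfrac12X'+\nu\|\nabla^2u\|_2^2+\eta\|\nabla^2b\|_2^2
=\int\big(&-\partial_ku_i\,\partial_iu_j\,\partial_ku_j+\partial_kb_i\,\partial_ib_j\,\partial_ku_j\\
&-\partial_ku_i\,\partial_ib_j\,\partial_kb_j+\partial_kb_i\,\partial_iu_j\,\partial_kb_j\big).
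\end{aligned}
$$

Every monomial on the right has a tame factor.

* In the first term, Lemma 2 applies to $\partial_ku_i$ if $i=3$, and to $\partial_iu_j$ if $i\ne3$.
* Each of the other three terms contains an entry of $\nabla b$. These entries are tame by Lemma 1(c), because $b\in L^\infty L^4\subset L^8L^4$ by Proposition 3.

In each monomial, take $f$ and $g$ to be the other two factors. We obtain

$$
\tfrac12X'+\min(\nu,\eta)\,Z\le C\varepsilon Z+KX.\tag{8}
$$

Absorbing $C\varepsilon Z$ and applying Gronwall's lemma proves (4). Since the $L^2$ norm of $(u,b)$ is also bounded, this contradicts (A). Hence $T^*\ge T$. As $t_0$ can be taken arbitrarily close to $0$, the solution is smooth on $\mathbb R^3\times(0,T)$. This proves the Theorem. $\blacksquare$
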